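\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Four-Valued Niho-Type Polynomials and Steiner Systems in $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $q$ be a prime power and $n\geq6$. We prove that a set of $q$ points of $\PG(2,q)$ meeting every line in $0$, $1$ or $n$ points is an affine subspace over a subfield of order $n$. We then determine the sets of $q+1$ points of $\PG(3,q)$ whose plane sections form a Steiner system $S(3,n+1,q+1)$. They are the plane ovals, the ovoids of Baer subgeometries, and the curves $\{[1:t:t^\sigma:t^{\sigma+1}]\}$ with $\sigma$ a field automorphism. No symmetry is assumed. For $q=2^m$ and $n\neq4$, this describes all Niho-type polynomials over $\F_{q^2}$, with any number of terms, whose Walsh spectrum lies in $\{-q,0,q,nq\}$. If $m$ is odd, each such polynomial without a linear component is equivalent to a power function. If $m\equiv2\pmod4$ and $m\geq6$, the Suzuki--Tits ovoid gives one that is equivalent to no Niho-type power function.

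\section{Introduction}

The Walsh spectrum of a function over a finite field measures its resistance to linear cryptanalysis. For power functions it also gives the cross-correlation of $m$-sequences, and functions with few Walsh values have been sought for more than fifty years; see \cite{HL}. Let $q=p^m$, and let $\psi$ be the canonical additive character of $\F_{q^2}$. The Walsh spectrum of $F:\F_{q^2}\to\F_{q^2}$ is the set of values
$$
W_F(u,v)=\sum_{x\in\F_{q^2}}\psi(uF(x)+vx),\qquad u\in\F_{q^2}^*,\ v\in\F_{q^2}.
$$

A principal source of small spectra is the class of power functions $F_s(x)=x^{s(q-1)+1}$ introduced by Niho \cite{Niho}. A nondegenerate decimation of this type has at least four correlation values \cite{Charpin,HLR}. For $p=2$, Dobbertin, Felke, Helleseth and Rosendahl \cite{DFHR} found the family
\begin{equation}\label{eq:family}
s\equiv(2^k+1)^{-1}\pmod{q+1},\qquad \gcd(2^k+1,q+1)=1,\quad m\nmid k,
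\end{equation}
whose spectrum is $\{-q,0,q,nq\}$ with $n=2^{\gcd(k,m)}$. They conjectured that it contains every four-valued Niho decimation. Cui, Luo and Xiang \cite{CLX} showed that a spectrum of this shape with $n=2$ characterizes the locally-APN functions $F_s$. Wang and Zhang \cite{WZ} classified those functions by means of the Casse--Glynn theorem on $(q+1)$-arcs \cite{CG}, and proposed extending the geometric approach to binomials and other sparse polynomials. We consider arbitrary Niho-type polynomials $\sum_s a_sF_s$ and arbitrary $n$.

\begin{problem}\label{prob}
Determine the Niho-type polynomials over $\F_{q^2}$ whose Walsh spectrum is contained in $\{-q,0,q,nq\}$ for some integer $n\geq2$.
\end{problem}

Geometrically, the problem asks for the sets of $q+1$ points of $\PG(3,q)$ in which every plane through three points contains exactly $n+1$. For $n=2$ these are arcs, classified by Segre for odd $q$ and by Casse and Glynn for even $q$; see \cite{Hir}. For $n>2$, examples appear in the study of codes supporting Steiner systems \cite{WTD}, but we know of no classification. Projecting from one of the points gives a plane set of $q$ points of type $(0,1,n)$. Ueberberg \cite{Ueb} determined the sets of type $(0,1,n)$ with $n\geq\sqrt q+1$, a range that contains no noncollinear set of $q$ points.

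We obtain three results. First, for $n\geq6$ we prove that every plane set of $q$ points of type $(0,1,n)$ is an affine $\F_n$-subspace (Theorem~\ref{thm:plane}). That $n$ is the order of a subfield is part of the conclusion. Second, we deduce the classification in $\PG(3,q)$ for $n\geq6$ in every characteristic (Theorem~\ref{thm:space}). Third, in characteristic two we answer Problem~\ref{prob} for all $n\neq4$, in terms of ovals, ovoids and the family \eqref{eq:family} (Theorem~\ref{thm:niho}). The value $n=4$ cannot occur when $m$ is odd. Our method does not settle $n\in\{3,4,5\}$.

The plane theorem is the main step. Its proof starts from the instability of the bundle of logarithmic vector fields of the dual line arrangement, in the manner of \cite{Schw,dPW}. A vector field of least degree turns out to be an $n$-th power, and a descent through the base-$n$ digits of the exponents determines its degree. The determinant \eqref{eq:G} and the extraction of Frobenius powers have counterparts in Sziklai's recent work on the linearity of small blocking sets \cite{Sz}. Our sets are not blocking sets, and we use no result of \cite{Sz}. The passage to $\PG(3,q)$ adapts Segre's lemma of tangents \cite{Segre}, the comparison of subspaces that define the same linear set \cite{CMP}, Hua's identity, and the stabilizer ring of a scattered subspace \cite{LZ}.

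Section~2 translates the problem into geometry and gives the examples. Section~3 proves the plane theorem, and Section~4 the classification. Section~5 lists what remains open.

\section{A Geometric Characterization of Four-Valued Spectra}

Niho-type polynomials represent exactly the $\F_q$-homogeneous functions, those with $F(\lambda x)=\lambda F(x)$ for all $\lambda\in\F_q$. As in \cite{WZ}, we write $[X:Y]_q$ for the point of $\PG(3,q)$ spanned by $(X,Y)\in\F_{q^2}^2$, and we attach to $F$ its projective graph
$$
\mathcal A_F=\{[x:F(x)]_q:x\in\F_{q^2}^*\}.
$$
It has $q+1$ points, and it is a line exactly when $F$ is $\F_q$-linear. We call two homogeneous functions \emph{equivalent} if their projective graphs are equivalent under $\mathrm{PGL}(4,q)$. This is CCZ-equivalence by an $\F_q$-linear map.

\begin{definition}
Let $n\geq2$. A \emph{Steiner set of order $n$} is a set of $q+1$ points of $\PG(3,q)$, other than a line, such that every plane containing at least three of its points contains exactly $n+1$.
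\end{definition}

\begin{proposition}\label{prop:dict}
Let $F$ be $\F_q$-homogeneous and not $\F_q$-linear. Its Walsh spectrum lies in $\{-q,0,q,nq\}$ if and only if $\mathcal A_F$ is a Steiner set of order $n$. A Steiner set of order $n$ has no three collinear points, and $n-1$ divides $q-1$.
\end{proposition}

\begin{proof}
Suppose that the plane $\Tr_{q^2/q}(uY+vX)=0$ contains $N$ points of $\mathcal A_F$. Summing over the cosets of $\F_q^*$ gives
$$
W_F(u,v)=1+N(q-1)-(q+1-N)=q(N-1).
$$
The planes with $u=0$ have $N=1$, and the first assertion follows.

Suppose that a line contains exactly $j\geq3$ points of a Steiner set. One of the $q+1$ planes through it contains no further point, so $j=n+1$. A plane through the line and a further point then contains too many points. Finally, the planes through two points of the set divide the other $q-1$ points into classes of size $n-1$.
\end{proof}

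For an automorphism $\sigma\neq1$ of $\F_q$, put
$$
\mathcal C_\sigma=\{[1:t:t^\sigma:t^{\sigma+1}]:t\in\F_q\}\cup\{[0:0:0:1]\}.
$$
An \emph{oval} is a set of $q+1$ coplanar points, no three collinear. For $n>2$, an \emph{ovoid} of $\PG(3,n)$ is a set of $n^2+1$ points, no three collinear. The standard facts about them used below are in \cite{Hir}.

\begin{proposition}\label{prop:examples}
The following are Steiner sets of order $n$:
\begin{enumerate}
\item[(a)] an oval, with $n=q$;
\item[(b)] an ovoid of a subgeometry $\PG(3,n)$, with $n^2=q$;
\item[(c)] the set $\mathcal C_\sigma$, where $\F_n$ is the fixed field of $\sigma$.
\end{enumerate}
If $q$ is even, each is projectively equivalent to a projective graph. In case {\rm(c)} one may take the graph of $F_s$, with $s$ as in \eqref{eq:family} and $2^{\gcd(k,m)}=n$.
\end{proposition}

\begin{proof}
Case (a) is clear. In case (b), a plane through three points of the ovoid belongs to the subgeometry, so it contains $n+1$ of them. In case (c), the maps $g\otimes g^\sigma$ with $g\in\mathrm{GL}(2,q)$ act $3$-transitively, and the plane through $t=0,1,\infty$ is given by $t^\sigma=t$.

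Let $q$ be even. A Steiner set is equivalent to a projective graph as soon as some line meets none of its secants, since that line can be taken as $X=0$. For an oval, take a line meeting its plane only in the nucleus. The tangents of an ovoid are the totally isotropic lines of a symplectic polarity, so they include a regular spread. That spread consists of all lines of the subgeometry that meet a certain line of $\PG(3,q)$, and this line meets no secant.

Let $t^\sigma=t^{2^e}$. Choose $k\in\{e,e+m\}$ with $2$-adic valuation different from that of $m$, so that $\gcd(2^k+1,q+1)=1$. Then $\mathcal A_{F_s}$ consists of the points $[w^{2^k+1}:w^{2^k-1}]_q$ with $w^{q+1}=1$. In the coordinates $(X^q,Y^q,Y,X)$ these are $[1:t:t^{2^k}:t^{2^k+1}]$ with $t=w^2$. A M\"obius map carries the unit circle to $\PG(1,q)$, so $\mathcal A_{F_s}$ is equivalent to $\mathcal C_\sigma$ over $\F_{q^2}$. The faces of a tetrahedron inscribed in $\mathcal C_\sigma$ cover only $4n-4<q+1$ of its points. Hence $\mathcal C_\sigma$ contains a frame, and the equivalence is defined over $\F_q$.
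\end{proof}

We shall use the following two known results.

\begin{proposition}[\cite{CG}]\label{prop:CG}
Let $q=2^m$ with $m\geq3$. Every set of $q+1$ points of $\PG(3,q)$ with no four coplanar is projectively equivalent to $\mathcal C_\sigma$ for some $\sigma$ with fixed field $\F_2$.
\end{proposition}

\begin{proposition}[\cite{Serre}]\label{prop:Serre}
A nonzero ternary form over $\F_q$ of degree $d\leq q$ has at most $dq+1$ zeros in $\PG(2,q)$. Equality holds only if it defines $d$ distinct concurrent lines of $\PG(2,q)$.
\end{proposition}

\section{Characterization of Plane Sets of Type $(0,1,n)$}

An $\F_n$-subspace $M$ of $\F_q^2$ is \emph{scattered} if $M\cap\F_qu=\F_nu$ for all $u\in M$. Such a subspace meets every affine line in $0$, $1$ or $n$ points. In this section we prove the converse for sets of $q$ points.

\begin{theorem}\label{thm:plane}
Let $n\geq6$, and let $S$ be a noncollinear set of $q$ points of $\PG(2,q)$ meeting every line in $0$, $1$ or $n$ points. Then $q=n^h$ with $h\geq2$. Moreover, there is a line $\ell$ disjoint from $S$ such that, in the affine plane $\PG(2,q)\setminus\ell$, the set $S$ is a translate of a scattered $\F_n$-subspace.
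\end{theorem}

We work in the dual plane over $K=\overline{\F}_q$, with coordinates $L=(L_1,L_2,L_3)$. Fix a vector in $\F_q^3$ for each $P\in S$, let $H_P$ be the line $P\cdot L=0$, and put
$$
R=\prod_{P\in S}P\cdot L,\qquad r=\frac{q-1}{n-1}>1.
$$
The intersection points of the lines $H_P$ are called \emph{vertices}. Each vertex lies on $n$ of these lines, and each line contains $r$ vertices. Thus
\begin{equation}\label{eq:gradR}
\nabla R=g_P^{\,n-1}P\quad\text{on }H_P,
\end{equation}
where $g_P$ is a binary form of degree $r$ with simple zeros at the vertices. Note that $p\nmid n-1$.

We write $v^{[j]}$ for the coordinatewise $j$-th power of a vector $v$. A vector of forms is \emph{primitive} if its entries have no common factor. In local expansions, $O(j)$ denotes terms of order at least $j$.

\begin{lemma}\label{lem:glue}
{\rm(i)} A form of degree less than $q$ that vanishes on every $H_P$ is zero. So is a form of degree less than $2r$ with multiplicity at least $2$ at every vertex.

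{\rm(ii)} For each $P$, let $f_P$ be a form of degree $d$ on $H_P$. Suppose that at every vertex there is a power series in affine coordinates that agrees with $f_P$ up to $O(n-1)$ on each of the $n$ lines $H_P$ through it. Then some ternary form of degree $d$ restricts to $f_P$ for every $P$.
\end{lemma}

\begin{proof}
In (i), the form is divisible by $R$. In (ii), the product of $n-1$ of the lines through a vertex vanishes on those lines and has order exactly $n-1$ on the last one. Multiples of such products remove the error terms, so the $f_P$ define a section of $\cO(d)$ on the curve $R=0$. It extends to the plane because $H^1(\mathbb P^2,\cO(d-q))=0$.
\end{proof}

Call a vector $\omega$ of three forms of equal degree \emph{adapted} if $P\times\omega=0$ on $H_P$ for every $P\in S$. Let $D$ be the least degree of a nonzero adapted vector, and fix such an $\omega$. The conditions are linear over $\F_q$, so we may take its coefficients in $\F_q$. Put $\delta=D-r$. Most of the work consists in proving $\delta=0$.

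\begin{lemma}\label{lem:omega}
The vector $\omega$ is primitive, and $0\leq\delta<r/(2n)$. Moreover, $\omega=L\times\theta$, where $P\cdot\theta=0$ on $H_P$ for every $P$.
\end{lemma}

\begin{proof}
Let $\cT$ be the kernel of the map $\cO^3\to\bigoplus_P\cO_{H_P}$ given by $\theta\mapsto(P\cdot\theta)_P$. It is reflexive, hence a vector bundle. For any fixed $P$, the map $\theta\mapsto(P\cdot\theta)/(P\cdot L)$ splits off the multiples of $L$, so $\cT=\cO(-1)\oplus\cT_0$. The cokernel of the defining map has length $\binom{n-1}2$ at each of the $qr/n$ vertices. This gives
$$
c_1(\cT_0)=1-q,\qquad c_2(\cT_0)=\frac{q(q-1)}n-(q-1).
$$
If $\theta$ is a section of a twist of $\cT$, then $L\times\theta$ is adapted. Conversely, an adapted vector of degree less than $q-1$ is orthogonal to $L$ by Lemma~\ref{lem:glue}(i), and so has this form.

By Riemann--Roch, for every integer $t$,
$$
\chi(\cT_0(t))=\Bigl(t+2-\frac q2\Bigr)^2+\frac{c_1^2-4c_2-1}4>0.
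$$
Take $t=\lfloor q/2\rfloor-1$. Serre duality gives $h^2(\cT_0(t))=h^0(\cT_0(q-4-t))$, and $q-4-t\leq t$. Hence $\cT_0(t)$ has a nonzero section, and $D\leq q/2$. A section of least degree has isolated zeros, so $c_2(\cT_0(D-1))\geq0$. Therefore
$$
D(q-D)\leq\frac{q(q-1)}n=\Bigl(1-\frac1n\Bigr)qr.
$$
The left side increases for $D\leq q/2$. The inequality fails at $D=r(1+\frac1{2n})$, because $\frac{3q}{2nr}>\frac54>(1+\frac1{2n})^2$. Thus $\delta<r/(2n)$.

By minimality, an irreducible common factor of $\omega$ must be some $P\cdot L$. Suppose that $\omega=(P\cdot L)\omega_0$, and let $v$ be a vertex on $H_P$. The conditions on the other lines through $v$ give $\omega_0(v)=0$. Write $\omega_0(v+tw)=tA(w)+O(2)$, with $A$ linear on $K^3/Kv$. The quadratic expression $A(w)\times(v\times w)$ vanishes in $n-1\geq3$ directions, hence identically. So $P\times\omega_0$ has a double zero at each vertex of $H_P$, and therefore vanishes on $H_P$. Then $\omega_0$ is adapted, a contradiction.

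Thus $\omega$ is nonzero on each $H_P$. It vanishes at every vertex, so $D\geq r$.
\end{proof}

Let $Q>1$ be a power of $p$. A form is \emph{$Q$-quasilinear} if it equals $L\cdot Y^{[Q]}$ for a vector of forms $Y$. Its gradient is then $Y^{[Q]}$. Equivalently, the exponent vector of each of its monomials is congruent modulo $Q$ to a unit vector. The same definition applies to binary forms. The property is preserved by linear substitutions and by restriction to lines.

\begin{lemma}\label{lem:power}
We have $q=n^h$ with $h\geq2$, and we may take $\theta=\Theta^{[n]}$ with $\Theta$ primitive.
\end{lemma}

\begin{proof}
Write $\omega(L+tw)\cdot w=\sum_i\Psi_i(L,w)t^i$. Each $\Psi_i(L,\theta)$ is divisible by $R$, since $L+t\theta$ lies on $H_P$ whenever $L$ does. Its degree is less than $(i+2)D$. We claim that, for $i\geq1$,
\begin{equation}\label{eq:claim}
\Psi_1=\dots=\Psi_{i-1}=0\ \text{ and }\ \Psi_i(L,\theta)=0\quad\Longrightarrow\quad\Psi_i=0.
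\end{equation}
Indeed, homogeneity and $L\cdot\omega=0$ give
$$
\sum_j\Psi_j(L,\theta+sL)t^j=(1+st)^{D-1}\sum_j\Psi_j(L,\theta)\Bigl(\frac t{1+st}\Bigr)^j.
$$
So $\Psi_i(L,\cdot)$ vanishes on the span of $L$ and $\theta$, which is the kernel of $w\mapsto\omega\cdot w$. As $\omega$ is primitive, $\omega\cdot w$ divides $\Psi_i$ in $K[L,w]$. But $\Psi_i$ has degree $D-i$ in $L$, which proves \eqref{eq:claim}. Since $3D<q$, we obtain $\Psi_1=0$.

Suppose that $\Psi_i=0$ for $0<i<Q$, where $Q>1$ is a power of $p$. Put $L=(x,y,1)$ and $w_3=0$. Comparing coefficients in $w$ gives, in terms of Hasse derivatives,
$$
\partial^{(a-1,b)}\omega_1+\partial^{(a,b-1)}\omega_2=0\qquad(2\leq a+b\leq Q),
$$
where terms with a negative index are omitted. The cases $b=0$ and $a=0$ give $\omega_1\in K[x^Q,y]$ and $\omega_2\in K[x,y^Q]$. The cases $a=1$ and $b=1$ then give
$$
\omega_1=y\Theta_3^Q-\Theta_2^Q,\qquad \omega_2=\Theta_1^Q-x\Theta_3^Q
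$$
for polynomials $\Theta_i$. Homogenize $\Theta$ so that it is not divisible by $L_3$. Then $L\times\Theta^{[Q]}$ is not divisible by $L_3$ either, because $L_1/L_2$ is not a $Q$-th power. Hence $\omega=L\times\Theta^{[Q]}$. In particular, $\Theta$ is primitive and $Q<D$.

Hasse derivatives of order less than $pQ$ are, up to nonzero constants, composites of those of orders $1,p,\dots,Q$. So the hypothesis of the last paragraph holds for $Q=p$, and $\Psi_Q\neq0$ for the largest $Q$ that satisfies it. Fix that $Q$, and take $\theta=\Theta^{[Q]}$.

Suppose that $Rf$ is $Q$-quasilinear, with $f\neq0$ and $\deg f<q$. Choose $H_P$ on which $f$ is nonzero. By \eqref{eq:gradR}, $g_P^{n-1}f$ is a $Q$-th power on $H_P$. Hence
\begin{equation}\label{eq:residue}
\deg f\geq cr,\qquad\text{where } c\equiv1-n\pmod Q,\quad 0<c<Q.
\end{equation}
We apply this twice. First, $\Psi_Q(L,\theta)=L\cdot(\Theta'\times\Theta)^{[Q]}$, where $\Theta'$ is the derivative of $\Theta$ in the direction $\theta$. This form is nonzero by \eqref{eq:claim}. Thus $(Q+2)D>q+r>nr$, and so $Q\geq n-2$.

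Second, $L\cdot(L^{[q/Q]}\times\Theta)^{[Q]}=\det(L,L^{[q]},\theta)$ has degree $q+D$ and is divisible by $R$. It is nonzero because $\deg\Theta<q/Q$. Since $D<2r$, \eqref{eq:residue} gives $c=1$, that is, $Q\mid n$. Therefore $Q=n$. Finally, $n-1\mid q-1$ and $n<q$ give $q=n^h$ with $h\geq2$.
\end{proof}

From now on $n\geq7$, and quasilinear means $n$-quasilinear. Put
\begin{equation}\label{eq:G}
\Omega=L^{[q/n]}\times\Theta,\qquad G=\det(L,L^{[q]},\theta)=L\cdot\Omega^{[n]}=RC.
\end{equation}
Since $G=-\omega\cdot L^{[q]}$, the form $C$ has degree $D$ and coefficients in $\F_q$.

The vector $\Omega$ is primitive. Indeed, if $\Omega=u\Omega_0$, then $\Omega_0\cdot L^{[q/n]}=0$, so $\Omega_0=L^{[q/n]}\times\Theta_0$ by exactness of the Koszul complex. Then $\Theta-u\Theta_0$ is a multiple of $L^{[q/n]}$ of degree less than $q/n$. It is therefore zero, and $u$ is constant. As $\nabla G=\Omega^{[n]}$, it follows that $G$ is squarefree.

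For a quasilinear form $f=L\cdot Y^{[n]}$, put $\tau(f)=L^{[q/n]}\cdot Y$. Then $\tau(f)^n$ is the derivative of $f$ in the direction $L^{[q]}$, so $\tau$ commutes with restriction to $H_P$. Also $\tau(u^nf)=u\,\tau(f)$ and $\tau(\omega_i)=\Omega_i$. On $H_P$ we have $\omega=b_PP$, where $b_P$ is quasilinear, and $\nabla G=\tau(b_P)^nP$. Thus $\tau(b_P)^n=g_P^{n-1}C$, and on $H_P$ we can write
\begin{equation}\label{eq:line}
b_P=g_Pa_P,\qquad \tau(b_P)=g_Pe_P,\qquad C=g_Pe_P^{\,n},
\end{equation}
with nonzero forms $a_P$ and $e_P$ of degrees $\delta$ and $\delta/n$.

We also need local expressions. Choose $\F_q$-coordinates $L=(x,y,1)$ with a given vertex at the origin. Then
\begin{equation}\label{eq:local}
\begin{gathered}
G=(x-x^q)\Omega_1^n+(y-y^q)\Omega_2^n,\\
\omega_1=\Omega_1^n+(y-y^q)\Theta_3^n,\qquad
\omega_2=\Omega_2^n-(x-x^q)\Theta_3^n.
\end{gathered}
\end{equation}
Let $\mu\geq1$ be the multiplicity of $(\Omega_1,\Omega_2)$ at the origin, and let $(u_1,u_2)$ be its part of degree $\mu$. The initial form of $G$ is $xu_1^n+yu_2^n$, and it has at least $n$ distinct linear factors. The multiplicity of $C$ is $n(\mu-1)+1$.

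We call the vertex \emph{simple} if $\mu=1$. In that case, moving three factors of $xu_1^n+yu_2^n$ to $x$, $y$ and $x-y$ turns it into a multiple of $x^ny-xy^n$. So the tangents of $G=0$ at a simple vertex form an $\F_n$-subline of the pencil.

\begin{lemma}\label{lem:k}
There is a form $k$ of degree $(n-1)\delta$ that restricts to $a_Pe_P^{\,n(n-2)}$ on each $H_P$. The form $kC$ is quasilinear, and $\tau(kC)=C$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:glue}(ii) to
$$
k_P=a_Pe_P^{\,n(n-2)}=C^{n-1}b_P/\tau(b_P)^n.
$$
At a vertex that is not simple, $e_P$ vanishes, so $k_P=O(n-1)$.

At a simple vertex, make a linear change of $x,y$ such that
$$
G=x^ny-xy^n+O(2n+1),\qquad R=u\,(x^{n-1}y-y^n),
$$
with $u$ a unit. Then $C=x/u+O(n+1)$, and the lines $H_P$ are $y=\lambda x$ with $\lambda\in\F_n$. Regard $\omega$ as the differential form $\omega_1dx+\omega_2dy$. By \eqref{eq:local}, for some constant $c$,
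$$
\omega=c\,\Theta_3^n(x\,dy-y\,dx)+O(n),\qquad dG=x^ndy-y^ndx+O(2n).
$$
Along $H_P$ the ratio of these two forms is $b_P/\tau(b_P)^n$. Hence $k_P=c\,\Theta_3^nu^{1-n}+O(n-1)$, and the main term does not depend on $P$. This proves that $k$ exists.

Put $f=kC$. Its degree is $r+n\delta<2r$, which is $1$ modulo $n$. Its restriction $b_Pe_P^{\,n(n-1)}$ to $H_P$ is quasilinear. At a vertex, the homogeneous parts of $f$ of degrees $2,\dots,n-1$ therefore vanish on $n$ lines, and so are zero. Thus $f$ is locally an $n$-th power times a linear form, up to $O(n)$. Each Hasse derivative of $f$ of total order $i$, with $2\leq i\leq n-2$, has multiplicity at least $2$ at every vertex. By Lemma~\ref{lem:glue}(i), it is zero.

Let $L_1^{i_1}L_2^{i_2}L_3^{i_3}$ occur in $f$. Some exponent, say $i_1$, is prime to $p$. If $n\nmid i_2$, then $i_2$ has a nonzero base-$p$ digit at some $p^j\leq n/p$. By Lucas' theorem $\partial^{(1,p^j,0)}f\neq0$, although $2\leq1+p^j\leq n-2$. So $n$ divides $i_2$, and likewise $i_3$. Hence $f$ is quasilinear. Finally, $\tau(f)=g_Pe_P^{\,n}=C$ on every $H_P$, and so $\tau(f)=C$.
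\end{proof}

The next lemma is the descent.

\begin{lemma}\label{lem:descent}
There are forms $k_1$ and $E$, of degrees $\delta$ and $r$, such that $k=k_1^{\,n-1}$ and $C=k_1E$.
\end{lemma}

\begin{proof}
Write $kC=L\cdot(k_1V)^{[n]}$ with $V$ primitive, and put $E=L^{[q/n]}\cdot V$. By Lemma~\ref{lem:k}, $C=k_1E$. Since $C$ is squarefree and $k_1^n\mid kC$, we have $k=k_1^{n-1}k_0$ for a form $k_0$. Then $k_0E=L\cdot V^{[n]}$ has primitive gradient, so it is squarefree. Put $\varepsilon=\delta-\deg k_1$, so that $\deg k_0=(n-1)\varepsilon$. It suffices to prove $\varepsilon=0$, since a constant $k_0$ can be absorbed into $k_1$.

For $0\leq j\leq h$, put $r_j=(n^{h-j}-1)/(n-1)$. Thus $r_0=r$, $r_h=0$, $r_{j-1}=nr_j+1$ and $q/n^j=(n-1)r_j+1$. We construct forms $V_I$ of degree $r_j+\varepsilon$, indexed by the words $I$ of length $j\leq h$ in the letters $1,2,3$. We require $V_\emptyset=E$ and, for $|I|=j-1$,
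\begin{equation}\label{eq:descent}
k_0V_I=\sum_aL_aV_{aI}^{\,n},\qquad V_I=\sum_aV_{Ia}L_a^{q/n^j}.
\end{equation}
At the same time we prove
\begin{equation}\label{eq:eps}
n\varepsilon\leq(n-2)r_j.
\end{equation}
For $j=1$, take the entries of $V$. Here $n\varepsilon<r/2\leq(n-2)r_1$.

Suppose that level $j<h$ has been reached, and let $|I|=j-1$. By \eqref{eq:eps}, $k_0V_{Ia}$ has degree $r_j+n\varepsilon<q/n^j$. So the three summands of
$$
k_0V_I=\sum_a(k_0V_{Ia})L_a^{q/n^j}
$$
have no monomial in common. The left side is quasilinear and $n\mid q/n^j$. Hence each $k_0V_{Ia}$ is quasilinear. We can therefore define the forms of level $j+1$ by the first identity in \eqref{eq:descent}. Taking gradients in the last display, and then $n$-th roots, gives the second identity.

Consider the matrix $(V_{aJ})$, with rows $a$ and columns $J$, where $|J|=j$. The $n$-th power of column $J$ is $\nabla(k_0V_J)\equiv V_J\nabla k_0\pmod{k_0}$. Since $k_0$ is squarefree, it divides every $2\times2$ minor.

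Suppose that all these minors vanish. By the first identity in \eqref{eq:descent}, the ratios of the nonzero $V_J$ are $n$-th powers of rational functions. By repeated use of the second identity, so are the ratios of the nonzero entries of $V$. As $V$ is primitive, its entries are then $n$-th powers. Thus $E=L^{[q/n]}\cdot V$ is an $n$-th power, which is impossible since $E$ is squarefree and nonconstant.

Some minor is therefore nonzero, and $(n-1)\varepsilon\leq2(r_{j+1}+\varepsilon)$. It follows that
$$
n\varepsilon\leq\frac{2n}{n-3}\,r_{j+1}\leq(n-2)r_{j+1}.
$$
This completes the induction. At $j=h$, \eqref{eq:eps} gives $\varepsilon=0$.
\end{proof}

Combining the last two lemmas with \eqref{eq:gradR} and \eqref{eq:line}, we obtain on every $H_P$
\begin{equation}\label{eq:E}
E^{n-1}=\frac{\tau(b_P)^n}{b_P},\qquad \frac{\omega}{k_1}=\frac{\nabla R}{E^{n-2}}.
\end{equation}
We shall use the second identity to construct an adapted vector of smaller degree. For this we must control the vertices at which $E$ does not vanish.

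\begin{lemma}\label{lem:vertex}
If $E$ is nonzero at a vertex, then $\mu\geq3$ there. Hence $k_1$ has multiplicity at least $2n+1$ at that vertex.
\end{lemma}

\begin{proof}
Suppose that $\mu\leq2$, and use the coordinates of \eqref{eq:local}. By \eqref{eq:E}, $\omega$ has order at least $n\mu$ on each of the $n$ lines through the vertex. By \eqref{eq:local}, $\Theta_3$ has order at least $\mu$ on each of them, and so has multiplicity at least $\mu$. Thus $(\omega_1,\omega_2)$ has initial part $(u_1^n,u_2^n)$.

Put $z=(x,y)$ and $w=(\omega_2(z),-\omega_1(z))$. If $z\in H_P$, then $z+tw\in H_P$, and $\Omega$ has a constant direction along $H_P$. Hence
$$
\Omega_1(z+tw)\,\Omega_2(z)-\Omega_2(z+tw)\,\Omega_1(z)
$$
vanishes on the at least $q-1$ affine lines $H_P$. Its coefficients of $t$ and $t^2$ have degree at most $4D<q-1$, so they are zero.

Take terms of lowest order, and put $w_0=(u_2^n,-u_1^n)$. We find that the coefficients of $t$ and $t^2$ in
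$$
u_1(z+tw_0)\,u_2(z)-u_2(z+tw_0)\,u_1(z)
$$
are zero. As $\mu\leq2$, the whole expression is zero. The vectors $z$ and $w_0$ are independent, since $xu_1^n+yu_2^n\neq0$. Therefore $u_1$ and $u_2$ are proportional over $K$. Then $xu_1^n+yu_2^n$ has at most three distinct linear factors, a contradiction.
\end{proof}

\begin{lemma}\label{lem:delta}
We have $\delta=0$.
\end{lemma}

\begin{proof}
Suppose that $\delta>0$. We seek a nonzero form $\Xi$ of degree $\delta-1$ such that the vectors
$$
\xi_P=\bigl(\Xi\,\nabla R/E^{n-2}\bigr)\big|_{H_P}
$$
have no poles and satisfy the hypothesis of Lemma~\ref{lem:glue}(ii). They then glue to a nonzero adapted vector of degree $D-1$, contrary to the choice of $D$.

Let $N_0$ be the number of vertices where $E\neq0$. Let $N_1$ be the number of vertices that are not simple and at which $E$ has multiplicity one. At the latter, $k_1$ has multiplicity at least $n$. For $z\in H_P$, put
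$$
o(P,z)=\max\{0,\ \ord_z(E|_{H_P})-\ord_zg_P\}.
$$
Since $\deg E=\deg g_P$, we have $\sum_{P,z}o(P,z)=nN_0$. We impose the following linear conditions on $\Xi$.
\begin{itemize}
\item At a point $z\in H_P$ that is not a vertex, require $\ord_z(\Xi|_{H_P})\geq(n-2)o(P,z)$.
\item At a vertex where $E\neq0$, nothing is needed.
\item At a simple vertex, $E=0$ by Lemma~\ref{lem:vertex}, so $k_1\neq0$. By \eqref{eq:E} we have $\xi_P=\Xi\omega/k_1$, and nothing is needed.
\item At any other vertex $z$, require $\ord_z(\Xi|_{H_P})\geq(n-2)(o(P,z)+1)$ on each line through $z$. Then $\xi_P=O(n-1)$.
\end{itemize}
In the last case, if $E$ is singular at $z$, then $o(P,z)\geq1$, and each line costs at most $2(n-2)o(P,z)$ conditions. If $E$ is smooth at $z$, we first require multiplicity $n-2$, which costs $\binom{n-1}2$ conditions. Each line then costs $(n-2)o(P,z)$ more. The total is at most
$$
2n(n-2)N_0+\binom{n-1}2N_1\leq\binom{2n+1}2N_0+\binom n2N_1\leq\binom\delta2.
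$$
The last inequality is the genus bound for the multiple points of the reduced curve $k_1=0$, which has degree $\delta$. The forms of degree $\delta-1$ span a space of dimension $\binom{\delta+1}2>\binom\delta2$, so $\Xi$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Lemma~\ref{lem:delta} and \eqref{eq:line}, $C$ has degree $r$ and restricts to a nonzero constant multiple of $g_P$ on each $H_P$. In particular, all vertices are simple.

By \eqref{eq:G}, $G$ vanishes at every $\F_q$-point. So $C$ vanishes at the points dual to lines missing $S$, as well as at the vertices. There are $q(q+1-r)$ tangent lines, so these points number $qr+1$. By Proposition~\ref{prop:Serre}, $C$ is, up to a scalar, $\prod_{X\in T}X\cdot L$ for a set $T$ of $r$ points on a line $\ell$. Since $C$ is squarefree on each $H_P$, the line $\ell$ misses $S$.

The tangents of $G=0$ at each vertex form an $\F_n$-subline. Dually, the $n$ points of $S$ on a secant, together with the point of that secant on $\ell$, form an $\F_n$-subline. In the affine plane $\PG(2,q)\setminus\ell$, this says that $\lambda P+(1-\lambda)P'\in S$ for all $P,P'\in S$ and $\lambda\in\F_n$. As $n>2$, the set $S$ is an affine $\F_n$-subspace. It is scattered because no line contains more than $n$ of its points.
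\end{proof}

In particular, the scattered polynomials of the theory of rank-metric codes \cite{Sheekey} are characterized among all functions by their numbers of roots.

\begin{corollary}
Let $n\geq6$, and let $f:\F_q\to\F_q$ not be of the form $ax+b$. If every equation $f(x)=ax+b$ has $0$, $1$ or $n$ solutions, then $\F_n$ is a subfield of $\F_q$ and $f-f(0)$ is $\F_n$-linear.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:plane} to the graph of $f$. A point off $\ell$ lies on at least $r>1$ lines that are not tangents, namely its joins with $T$. The vertical point at infinity lies on only one such line, the line at infinity. So that point lies on $\ell$, and $\ell$ is the line at infinity.
\end{proof}

\section{Classification of Four-Valued Niho-Type Polynomials}

We now show that the examples of Proposition~\ref{prop:examples} are the only ones.

\begin{theorem}\label{thm:space}
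Let $\mathcal A$ be a Steiner set of order $n\geq6$ in $\PG(3,q)$. Then $q=n^h$ for some $h\geq1$, and the following hold.
\begin{enumerate}
\item[(a)] If $h=1$, then $\mathcal A$ is an oval.
\item[(b)] If $h=2$, then $\mathcal A$ is an ovoid of a subgeometry $\PG(3,n)$.
\item[(c)] If $h\geq3$, then $\mathcal A$ is projectively equivalent to $\mathcal C_\sigma$ for some $\sigma$ with fixed field $\F_n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:niho}
Let $q=2^m$ with $m\geq3$, and let $n\geq2$. If $m$ is even, assume $n\neq4$. Let $F$ be a Niho-type polynomial over $\F_{q^2}$ that is not $\F_q$-linear. The Walsh spectrum of $F$ lies in $\{-q,0,q,nq\}$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $n=q$, and $\mathcal A_F$ is an oval;
\item[(b)] $n^2=q$, and $\mathcal A_F$ is an ovoid of a subgeometry $\PG(3,n)$;
\item[(c)] $F$ is equivalent to $F_s$, with $s$ as in \eqref{eq:family} and $n=2^{\gcd(k,m)}$.
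\end{enumerate}
\end{theorem}

If $\mathcal A$ lies in a plane, then Theorem~\ref{thm:space}(a) holds by Proposition~\ref{prop:dict}. Assume from now on that $\mathcal A$ spans $\PG(3,q)$, and fix a vector for each of its points. Theorem~\ref{thm:plane} applies to the projection of $\mathcal A$ from any $a\in\mathcal A$. So $q=n^h$ with $h\geq2$, and there is a linear form $T_a$, vanishing at $a$ and at no other point of $\mathcal A$, such that
\begin{equation}\label{eq:affine}
\{x/T_a(x)\bmod a:\ x\in\mathcal A,\ x\neq a\}
\end{equation}
is a translate of a scattered $\F_n$-subspace. We first show that the forms $T_a$ fit together.

\begin{lemma}\label{lem:beta}
After rescaling the $T_a$, there is a symmetric bilinear form $\beta$ on $\F_q^4$ with $\beta(a,\cdot)=T_a$ for all $a\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $a,b,c\in\mathcal A$ be distinct, and let $x=x_1a+x_2b+x_3c$ run through the other $n-2$ points of $\mathcal A$ in their plane. By \eqref{eq:affine},
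$$
\frac{x_2}{x_3}=\frac{\lambda}{1-\lambda}\cdot\frac{T_a(c)}{T_a(b)},
$$
where $\lambda$ runs through $\F_n\setminus\{0,1\}$. There are similar formulas for $x_3/x_1$ and $x_1/x_2$. Put
$$
\zeta=\frac{T_a(c)T_b(a)T_c(b)}{T_a(b)T_b(c)T_c(a)}.
$$
Multiplying the three formulas for one $x$ gives $\zeta\in\F_n^*$. Multiplying them over all $x$ gives $\zeta^{n-2}=1$, since $\prod_\lambda\lambda/(1-\lambda)=1$. Hence $\zeta=1$.

Fix $a$, and scale each $T_b$ so that $T_b(a)=T_a(b)$. Then $T_b(c)=T_c(b)$ for all $b,c$. If $\sum\lambda_bb=0$, then $\sum\lambda_bT_b$ vanishes on the spanning set $\mathcal A$. So $b\mapsto T_b$ extends linearly.
\end{proof}

Choose $o,\infty\in\mathcal A$, scaled so that $\beta(o,\infty)=1$. Let $V=\langle o,\infty\rangle^\perp\cong\F_q^2$, and put $b=-\beta|_V$. The points of $\mathcal A$ other than $\infty$ are
$$
x_u=o+u+z(u)\infty,\qquad u\in M,
$$
where $M\subset V$ is a scattered $\F_n$-subspace of dimension $h$ and $z(0)=0$. Put
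$$
Z(u,v)=\beta(x_u,x_v)=z(u)+z(v)-b(u,v).
$$
This is zero exactly when $u=v$. In particular, $b(u,u)=2z(u)$, and $z(u)\neq0$ for $u\neq0$.

For $a\in M$, the linear map $\lambda o+v+\nu\infty\mapsto v-\lambda a$ has kernel $\langle x_a,\infty\rangle$. Applying it to \eqref{eq:affine} at the point $x_a$ shows that
$$
M_a=\{0\}\cup\{u/Z(a,a+u):0\neq u\in M\}
$$
is a scattered $\F_n$-subspace of dimension $h$, with the same directions as $M$.

\begin{lemma}\label{lem:equal}
All the subspaces $M_a$ are equal. Equivalently, $Z(a,a+u)\in\F_n^*z(u)$ for all $a,u\in M$. If $h=2$, then $z(u)^{n-1}$ is constant for $u\neq0$.
\end{lemma}

\begin{proof}
Choose coordinates on $V$ in which $M$ has no vertical direction, and let $\Lambda\subset\F_q$ be its set of $r$ slopes. Any $h$-dimensional subspace $M'$ with the same directions is the graph of a map $f(x)=\sum_{i<h}f_ix^{n^i}$. Let $A=(f_{j-i}^{\,n^i})_{0\leq i,j<h}$ be its Dickson matrix, with indices modulo $h$. Let $\Phi$ and $(N_{ij})$ be the determinant and adjugate of $\diag(t_0,\dots,t_{h-1})-A$.

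The substitution $t_i=t^{n^i}$ turns $\Phi$ into a monic polynomial $\varphi(t)$ of degree $r$ that vanishes on $\Lambda$. So $\varphi=\prod_{\lambda\in\Lambda}(t-\lambda)$. Since $\Phi$ has degree at most one in each variable, it depends only on $\Lambda$. By Jacobi's identity, so does
$$
N_{01}N_{10}=\partial_0\Phi\,\partial_1\Phi-\Phi\,\partial_0\partial_1\Phi.
$$
Neither $N_{01}$ nor $N_{10}$ involves $t_0$ or $t_1$. After the substitution, both are polynomials in $t^n$ whose degree in $t$ is at most $d=r-n-1$. Write $B(t)$ for $N_{10}$, and $\Delta(t)$ for $N_{01}N_{10}$.

Let $\lambda\in\Lambda$, and let $f(x)=\lambda x$ with $x\neq0$. At $t=\lambda$ we have $N_{00}=\varphi'(\lambda)\neq0$ and $N_{11}=N_{00}^{\,n}$. The kernel of the matrix is therefore spanned by $(x^{n^j})_j$, and
\begin{equation}\label{eq:B}
\Delta(\lambda)\neq0,\qquad B(\lambda)=\varphi'(\lambda)\,x^{n-1}.
\end{equation}
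Thus $B$ determines $M'$. If $h=2$, then $d=0$, and comparing \eqref{eq:B} for $M$ and $M_0$ proves the last assertion.

Let $B_a$ be the polynomial belonging to $M_a$. Suppose that $a'-a$ has slope $\lambda$. The vector $(a'-a)/Z(a,a')$ lies in both $M_a$ and $M_{a'}$, so $B_a(\lambda)=B_{a'}(\lambda)$. Being a polynomial in $t^n$, the difference $B_a-B_{a'}$ vanishes to order at least $n$ at $\lambda$.

Now consider the line arrangement dual to $M$. It consists of the lines $H_a:c=a_2s-a_1t$ in the plane with coordinates $(t:c:s)$. Its vertices have $t/s\in\Lambda$. Homogenize $B_a$ and $\Delta$ to forms in $t,s$ of degrees $d$ and $2d$. By Lemma~\ref{lem:glue}(ii), some form $\mathcal B(t,c,s)$ restricts to $B_a$ on every $H_a$.

Suppose that $\mathcal B$ has an irreducible factor $\Sigma$ of degree $d'$ that involves $c$. Its restriction to each $H_a$ has degree $d'$ and divides $\Delta$. A root of $\Delta$ defines a line through $(0:1:0)$. By \eqref{eq:B}, this line contains no vertex, so it meets the $H_a$ in $q$ distinct points. At most $d'$ of them lie on $\Sigma=0$. Counting the zeros of all the restrictions of $\Sigma$ with multiplicity gives $qd'\leq2dd'$. This is impossible, as $2d<2r<q$. Hence $\mathcal B$ does not involve $c$, and all the $B_a$ are equal.
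\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
We distinguish two cases.

\textbf{Case 1:} $z(u)\in c\,\F_n^*$ for a fixed $c$ and all nonzero $u\in M$.

By Lemma~\ref{lem:equal}, the values of $\beta$ on the vectors $x_u$ and $c\infty$ lie in $c\,\F_n$. So do the values of $b$ on $M\times M$. We claim that $b$ is nondegenerate. If $b=0$, then $p=2$ and $z$ is injective, which is impossible since $q>n$. If $b$ has rank one, then $b(u,v)=c'\lambda(u)\lambda(v)$ for a linear form $\lambda$. As $b(u,u)=2z(u)$ and $M$ spans $V$, the prime $p$ is odd and $\lambda$ is injective on $M$. Then $b$ takes $q$ values on $M\times M$, which is again impossible.

So $\beta$ is nondegenerate. Choose a basis $v_1,\dots,v_4$ among the vectors $x_u$ and $c\infty$. The map $x\mapsto(\beta(x,v_i)/c)_i$ carries $\mathcal A$ into $\PG(3,n)$. Projection from a point of $\mathcal A$ gives $n^h\leq n^2+n+1$. Thus $h=2$, and $\mathcal A$ is an ovoid.

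\textbf{Case 2:} $z$ is not constant modulo $\F_n^*$ on $M\setminus\{0\}$.

By Lemma~\ref{lem:equal}, $h\geq3$. The sets
$$
M\cap cM_0=\{0\}\cup\{u\in M:z(u)\in c\,\F_n^*\}
$$
are proper subspaces of $M$ that partition its nonzero vectors. Put
$$
\gamma(u,v)=z(u+v)-z(u)-z(v)-b(u,v)=Z(u,u+v)-z(v).
$$
This is symmetric, so it lies in $\F_nz(u)\cap\F_nz(v)$ by Lemma~\ref{lem:equal}. It therefore vanishes unless $u$ and $v$ are nonzero and lie in the same part. In that event, choose $w\in M$ outside this part. In the identity
$$
\gamma(u,v)+\gamma(u+v,w)=\gamma(v,w)+\gamma(u,v+w),
$$
the last three terms vanish. Hence $\gamma=0$, and $Z(u,v)=z(u-v)$.

Put $\iota(u)=u/z(u)$. Interchanging $o$ and $\infty$ replaces $M$ by $M_0$, and $z$ by the function $z'(\iota(u))=1/z(u)$. The same argument then gives, for nonzero $u$, $v$ and $u+v$ in $M$,
$$
z'(w)=\frac{z(v)}{z(u)z(u+v)},\qquad\text{where } w=\iota(u)-\iota(u+v)\in M_0.
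$$
Define an $\F_q$-linear map on $V$ by $J_u(y)=b(u,y)u-z(u)y$. The vector $w/z'(w)$ lies in $M$, and since $\gamma=0$ it equals $u+J_u(\iota(v))$. Also $J_u(\iota(-u))=-u$. So $J_u$ maps $M_0$ into $M$. Its eigenvalues are $z(u)$ and $-z(u)$. For $u\neq0$ it is therefore invertible, has trace zero, and maps $M_0$ onto $M$.

Let $\mathcal R$ be the ring of $\F_q$-linear maps of $V$ that send $M$ into itself. As $M$ is scattered and $h\geq3$, no element of $\mathcal R$ has rank one. So $\mathcal R$ is a finite field, and $M$ is a vector space over it. Fix a nonzero $v\in M$. Then $\mathcal R$ contains every $J_uJ_v^{-1}$.

If $p=2$, then $b$ is an alternating form on a plane, so $u\mapsto J_u$ is additive and hence injective. If $p$ is odd, then $u$ is an eigenvector of $J_u$ with eigenvalue $z(u)=b(u,u)/2$. The two eigenvalues are distinct, so at most four vectors $u$ give the same map. In either case there are at least $(q-1)/4>\sqrt q$ maps $J_u$. Since $q$ is a power of $|\mathcal R|$, we obtain $|\mathcal R|=q$.

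A generator of $\mathcal R^*$ has order $q-1$, so it is diagonalizable over $\F_q$. In a suitable basis,
$$
\mathcal R=\{\diag(t,t^\sigma):t\in\F_q\},\qquad M=\{(t,t^\sigma):t\in\F_q\}
$$
for an automorphism $\sigma$. Its fixed field is $\F_n$, because $M$ is scattered.

Let $j_1,j_2$ be the diagonal entries of $J_v$. Each $J_u$ has the form $\diag(t,t^\sigma)J_v$ and has trace zero. So $j_1t+j_2t^\sigma=0$ has more than $\sqrt q>n$ solutions, and $j_1=j_2=0$. Thus every $J_u$ has zero diagonal. For $u=(t,t^\sigma)$, and with $(b_{ij})$ the matrix of $b$, this reads
$$
z(u)=b_{11}t^2+b_{12}t^{\sigma+1}=b_{12}t^{\sigma+1}+b_{22}t^{2\sigma}.
$$
Since $t^{\sigma-1}$ takes $r>2$ values, $b_{11}=b_{22}=0$. Hence $z(u)=b_{12}t^{\sigma+1}$ with $b_{12}\neq0$, and $\mathcal A$ is equivalent to $\mathcal C_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:niho}]
Sufficiency follows from Propositions~\ref{prop:dict} and~\ref{prop:examples}, whose computation of $\mathcal A_{F_s}$ applies to every $k$ in \eqref{eq:family}. Conversely, let $\mathcal A_F$ be a Steiner set of order $n$. Since $n-1$ divides $q-1$, the integer $n$ is even, and $n=4$ requires $m$ to be even. So $n=2$ or $n\geq6$. We apply Proposition~\ref{prop:CG} in the first case and Theorem~\ref{thm:space} in the second. Proposition~\ref{prop:examples} then identifies $\mathcal C_\sigma$ with the projective graph of $F_s$.
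\end{proof}

\begin{remark}
In case {\rm(a)}, the value $q^2$ occurs in the spectrum, so $F$ has a linear component. For odd $m$, every other solution of Problem~\ref{prob} is therefore equivalent to a power function.

This fails for $m\equiv2\pmod4$ with $m\geq6$. By Proposition~\ref{prop:examples}, the Suzuki--Tits ovoid of $\PG(3,\sqrt q)$ gives a Niho-type polynomial with spectrum in $\{-q,0,q,q^{3/2}\}$. This ovoid lies on no quadric, whereas every $\mathcal A_{F_s}$ lies on the quadric $X^{q+1}=Y^{q+1}$. The polynomial is thus equivalent to no $F_s$.
\end{remark}

\section{Conclusion}

For $n\geq6$, we showed that a plane set of $q$ points of type $(0,1,n)$ is an affine $\F_n$-subspace, and that a Steiner set of order $n$ in $\PG(3,q)$ is an oval, an ovoid of a Baer subgeometry, or a curve $\mathcal C_\sigma$. In characteristic two, this describes the Niho-type polynomials with spectrum in $\{-q,0,q,nq\}$ for every $n\neq4$. Every oval and every ovoid occurs. Making cases (a) and (b) of Theorem~\ref{thm:niho} more explicit therefore amounts to classifying ovals and ovoids in even characteristic.

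The orders $n=3,4,5$ are not covered. The inequality $2n/(n-3)\leq n-2$, which sustains the descent in Lemma~\ref{lem:descent}, fails for them. In characteristic two the only missing case is $n=4$ with $m$ even, where we expect the same classification.

\end{document}
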